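\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\var{\varepsilon}
\def\la{\lambda}
\def\mcd{\mathcal D}
\def\mce{\mathcal E}
\def\mcl{\mathcal L}
\def\Ai{\operatorname{Ai}}

\title{On the phase-lock parquet in the model of Josephson junction with capacitance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Josephson junction driven by a periodic current is described by the {\it RCSJ model} $\beta\ddot\phi+\dot\phi+\sin\phi=B+A\cos\omega t$, which is also the equation of the forced damped pendulum. For $\beta=0$ it reduces to a Riccati equation, and A.Glutsyuk proved that its phase-lock areas near $(B,A)=(0,1)$ converge to a parquet as $\omega\to0$. We find the low-frequency phase-lock portrait for every $\beta>0$ except the hysteresis threshold $\beta_*\approx0.70$, on compact subsets of an explicit unbounded domain of the $(B,A)$-plane. Outside an exponentially small set of parameters, one periodic solution with integer rotation number attracts all initial conditions but an exponentially small set. The rotation numbers form a parquet, whose edges we locate up to $o(1)$ of the size of a tile. For $\beta<\beta_*$ the edges obey a Bohr--Sommerfeld rule. For $\beta>\beta_*$ they obey a different rule, with extra terms of orders $\omega^{-1/3}$, $\ln\frac1\omega$ and $\ln\ln\frac1\omega$. In the latter case the exceptional solutions are chaotic, and their rotation numbers fill an explicit interval of length of order $1/\omega$. We also prove a Bohr--Sommerfeld rule for general slow-fast systems on the two-torus.
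\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{RCSJ model of Josephson junction as a slow-fast system. Main results}

A Josephson junction is a weak link between two superconductors, through which a supercurrent can tunnel \cite{jos}. Its standard circuit model \cite{stewart,mcc} is
\begin{equation}\beta\ddot\phi+\dot\phi+\sin\phi=B+A\cos\omega t.\label{rcsj}\end{equation}
Here $\dot\phi$ is the voltage, the right-hand side is the external current, and the {\it McCumber parameter} $\beta$ is proportional to the capacitance. The limit case $\beta=0$ is the RSJ model. For $\beta>0$ we write (\ref{rcsj}) as the slow-fast system
\begin{equation}\dot\phi=v,\quad \beta\dot v=I-\sin\phi-v,\quad \dot\tau=\omega;\qquad I=I(\tau)=B+A\cos\tau.\label{sys}\end{equation}
If $M>1+|B|+|A|$, then every solution enters the strip $\Sigma=\{|v|\leq M\}$ and stays there.

\begin{definition} The {\it rotation number} of a solution is $\rho=\lim_{t\to+\infty}\phi(t)/(\omega t)$, if the limit exists. For $r\in\zz$ the {\it phase-lock area} $L_r(\omega)$ is the set of $(B,A)$ for which (\ref{rcsj}) has an attracting solution that is $\frac{2\pi}\omega$-periodic modulo $2\pi$ and has rotation number $r$.
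\end{definition}

Horizontal sections of the phase-lock areas are the Shapiro steps seen in experiments. The closest earlier results are the following.

1) For $\beta=0$ the rotation number can be locally constant only at integer values. This is the quantization effect of V.M.Buchstaber, O.V.Karpov and S.I.Tertychnyi \cite{bkt}.

2) For $\beta=0$ and small $\omega$, V.A.Kleptsyn, O.L.Romaskevich and I.V.Schurov \cite{krs} proved that the gaps between the areas are exponentially narrow wherever the slow curve is non-empty and has folds.

3) For $\beta=0$, A.Glutsyuk \cite{gl} proved that in an $O(\omega)$-neighborhood of $(B,A)=(0,1)$ the rescaled areas converge to a square parquet. He extended this to slow-fast systems on the torus whose slow curve has two self-intersections.

4) For $\beta=0$, far from $(0,1)$, A.Alexandrov \cite{alex} derived Bohr--Sommerfeld conditions for the gaps by applying the WKB method to the Riccati equation. See also the earlier paper \cite{gkb}.

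5) For $0<\beta<\frac14$ the dynamics reduces to a circle map \cite{levi88,qsz}. For large $\beta$ it can be chaotic \cite{ss,kautz}.

V.M.Buchstaber asked for the asymptotics of the phase-lock areas of the RSJ model as $\omega\to0$, see \cite{gl}. We treat this question for the full model (\ref{rcsj}). Here there is no Riccati equation, and in general there is no circle map either.

We use the classical description of the {\it frozen system,} that is, of the first two equations in (\ref{sys}) with constant $I$, on the cylinder. See \cite[chapter VII]{avk}, \cite{lhm,sch}.

(F1) For $|I|<1$ the equilibria are the sinks $p_n=\arcsin I+2\pi n$ and the saddles $q_n=\pi-\arcsin I+2\pi n$ on the axis $v=0$. At $I=1$ they merge into saddle-nodes. There are no contractible cycles or separatrix loops.

(F2) There is a {\it retrapping current} $I_R=I_R(\beta)\in(0,1]$. For $|I|<I_R$ there are no cycles and no saddle connections. For $I>I_R$ there is exactly one cycle. It is hyperbolic, attracting, and is a graph $v=V(\phi,I)>0$. It attracts all orbits if $I>1$, and it attracts the right unstable separatrices if $I_R<I\leq1$.

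(F3) There is a threshold $\beta_*\approx0.70$. If $\beta<\beta_*$, then $I_R=1$, and at $I=1$ the unstable separatrix of each saddle-node enters the next one along the center direction. If $\beta>\beta_*$ (the {\it hysteretic case}), then $I_R<1$, and as $I\downarrow I_R$ the cycle tends to a separatrix loop $v=V(\phi,I_R)$.

Let $T(I)$ be the period of the cycle. Set $\nu(I)=1/T(I)$ for $I>I_R$ and $\nu(I)=0$ otherwise. For $I>I_R$ the function $2\pi\nu$ is the direct current--voltage characteristic of the junction. We work in the domain
$$\mcd=\{(B,A)\ |\ A>0,\ \ |B|<A+I_R,\ \ A\pm B\neq1\}.$$
The middle inequality says that $I(\tau)$ visits $(-I_R,I_R)$. For $(B,A)\in\mcd$ with $A+B>1$ set
\begin{equation}a=-\arccos\frac{1-B}A,\quad b=\arccos\frac{I_R-B}A,\quad k=I'(a),\quad S=\int_a^b\nu(I(\tau))d\tau.\label{abks}\end{equation}
The current rises through $1$ at $\tau=a$ and falls through $I_R$ at $\tau=b$. We call $[a,b]$ the {\it positive excursion.} Let $\Omega_0=2.338\dots$ be the first zero of the Airy function $\Ai(-x)$. The {\it counting function} $\Phi(B,A;\omega)$ is
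\begin{align}\Phi&=\frac S\omega+\frac12&&\text{for }\beta<\beta_*,\label{phi1}\\
\Phi&=\frac S\omega-\nu(1)\Delta+\frac12\ln\ln\frac1\omega+C_\beta&&\text{for }\beta>\beta_*,\label{phi2}\end{align}
$$\Delta:=\Omega_0\Big(\frac2{k\omega}\Big)^{1/3}+\frac{2\beta}3\ln\frac1{k\omega}.$$
The constant $C_\beta$ depends only on $\beta$ and is defined as a limit in Subsection 2.5. For $A+B<1$ we set $S=0$, $\Phi=\frac12$. Finally, let $S_\pm=S(\pm B,A)$ and $\Phi_\pm=\Phi(\pm B,A;\omega)$. By $[x]$ we denote the integer part of $x$.

\begin{theorem}[Parquet Theorem]\label{thm1} Let $\beta>0$, $\beta\neq\beta_*$. Fix a compact set $K\subset\mcd$, a strip $\Sigma$ as above and a segment $J\subset(-I_R,I_R)$. There exist $c>0$, a function $\var=\var(\omega)\to0$ and sets $\mce_\omega\subset K$ such that the following statements hold for all small $\omega>0$.

1) The area of $\mce_\omega$ is at most $e^{-c/\omega}$. At each point of $\mce_\omega$ one of the numbers $\Phi_\pm$ is $\var$-close to an integer.

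2) Each $(B,A)\in K\setminus\mce_\omega$ lies in the phase-lock area $L_r(\omega)$ with
$$r=N_+-N_-,\qquad N_\pm\in\zz,\quad [\Phi_\pm-\var]\leq N_\pm\leq[\Phi_\pm+\var].$$

3) Let $I(\tau_0)\in J$. The periodic solution from Statement 2) attracts all the solutions starting at $\tau=\tau_0$ in the annulus $\Sigma/2\pi\zz$, except for a set of initial conditions of area at most $e^{-c/\omega}$.

4) If $\beta<\beta_*$ and $(B,A)\in K\setminus\mce_\omega$, then every solution has rotation number $r$.
\end{theorem}

Let us describe the resulting picture. One has $\nu'>0$ for $I>I_R$, see (\ref{U}), and
\begin{equation}dS=\int_a^b\nu'(I)(dB+\cos\tau\,dA)\,d\tau+\frac{\nu(1)}k(dB+\cos a\,dA).\label{dS}\end{equation}
So for $A>|B|+1$ the form $dS_\pm$ is a nonzero multiple of $dB+c_\pm dA$, where $\pm(B+Ac_\pm)>I_R$. In particular $c_+\neq c_-$. Hence the curves $\{\Phi_+\in\zz\}$ and $\{\Phi_-\in\zz\}$ are transversal and cut this sector into curvilinear parallelograms of size of order $\omega$. Apart from a margin of relative width $o(1)$, each of these tiles is locked with rotation number $[\Phi_+]-[\Phi_-]$. Where just one of the numbers $A\pm B$ exceeds $1$, the tiles are strips.

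Statement 4) fails in the hysteretic case. To say how, set $\widehat S(B,A)=\int_{-\pi}^\pi\nu(I(\tau))d\tau$ and $\widehat S_\pm=\widehat S(\pm B,A)$.

\begin{theorem}\label{thm2} Let $\beta>\beta_*$, $(B,A)\in\mcd$ and $A+|B|>1$. Then the segment $\Lambda=[S_+-\widehat S_-,\ \widehat S_+-S_-]$ has positive length, and the following statements hold.

1) The set of all limit points of $\phi(t)/t$ as $t\to+\infty$, taken over all solutions, converges to $\Lambda$ in the Hausdorff sense as $\omega\to0$.

2) Fix a segment $\Lambda'\subset\operatorname{Int}\Lambda$. For small $\omega$, every real $\rho$ with $\omega\rho\in\Lambda'$ is the rotation number of a solution. If $\rho=p/q$, this solution can be chosen $\frac{2\pi q}\omega$-periodic modulo $2\pi$.

3) The topological entropy of the period map of the annulus $\Sigma/2\pi\zz$ is at least $\ln\frac1\omega-O(1)$.
\end{theorem}

Thus above the hysteresis threshold the quantization effect fails for periodic solutions, and it survives for all initial conditions but an exponentially small set.

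\begin{remark} For $\beta=0$ one has $2\pi\nu=\sqrt{I^2-1}$, and the condition $\Phi\in\zz$ in (\ref{phi1}) is the rule of \cite{alex}. For $B=\ell\omega$, $A=1+u\omega$, $u>|\ell|$, formula (\ref{phi1}) gives $\Phi_\pm\to\frac12(u\pm\ell+1)$, in agreement with the parquet of \cite{gl}. Theorem \ref{thm1} does not cover the value $\beta=\beta_*$ or the lines $A\pm B=1$, which pass through $(0,1)$. For $|B|>A+I_R$ the cycle of the frozen system exists at all times, and we do not consider this case.
\end{remark}

\begin{remark} The two terms of the delay $\Delta$ belong to the classical theory of relaxation oscillations \cite{mr}. We rederive them because we need the dependence of the next term on the parameters. The hysteretic excursion has the geometry of square-wave bursting in neuron models. For these models D.Terman \cite{ter} studied the transition from $n$ to $n+1$ spikes, and E.Lee and D.Terman \cite{lt} proved uniqueness and stability of the periodic solution for most values of the small parameter. We know no earlier formula of type (\ref{phi2}) that determines the exact number of turns. For the forced van der Pol type equations, the coexistence of sinks with a thin chaotic set was analysed by M.Levi \cite{levi81}.
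\end{remark}

\subsection{Generalization: Bohr--Sommerfeld rule for slow-fast systems on the two-torus}

Formula (\ref{phi1}) is a special case of a rule that needs no Riccati structure. Consider a system
\begin{equation}\dot\theta=f(\theta,\tau,\omega)=f_0(\theta,\tau)+\omega f_1(\theta,\tau)+O(\omega^2),\qquad\dot\tau=\omega,\label{tor}\end{equation}
where $f$ is smooth ($C^{10}$ is enough), $2\pi$-periodic in $\theta$, and defined for $\tau$ near a segment $[a,b]$. We assume that

(i) $f_0>0$ for $a<\tau<b$;

(ii) modulo $2\pi$, each of the functions $f_0(\cdot,a)$, $f_0(\cdot,b)$ has a single zero, denoted by $\theta_a$, $\theta_b\in\rr$, and $\partial^2_\theta f_0>0$ at these zeros;

(iii) $\partial_\tau f_0(\theta_a,a)>0>\partial_\tau f_0(\theta_b,b)$.

For $\tau<a$ close to $a$, the function $f_0$ has a stable root just to the left of $\theta_a$. For $\tau>b$ close to $b$, it has a stable root $\theta^s_n(\tau)$ and an unstable root $\theta_n^u(\tau)>\theta_n^s(\tau)$ near each point $\theta_b+2\pi n$. Choose a smooth function $\theta_*(\tau)$ with $\theta_*(a)=\theta_a$, $\theta_*(b)=\theta_b$ that is a minimum point of $f_0(\cdot,\tau)$ for $\tau$ near $a$ and $b$. For $a<\tau<b$ set
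$$\nu(\tau)=\Big(\int_0^{2\pi}\frac{d\theta}{f_0}\Big)^{-1},\qquad\psi(\theta,\tau)=\nu(\tau)\int_{\theta_*(\tau)}^\theta\frac{d\theta}{f_0},\qquad G=\partial_\tau\psi+f_1\partial_\theta\psi,$$
\begin{equation}\overline G(\tau)=\int_0^{2\pi}G\,\partial_\theta\psi\,d\theta,\qquad\Phi=\frac1\omega\int_a^b\nu\,d\tau+\int_a^b\overline G\,d\tau+\frac12.\label{phi3}\end{equation}
The second term in $\Phi$ is a geometric phase in the sense of \cite{kk}. We will see that this integral converges.

\begin{theorem}\label{thm3} Let (i)--(iii) hold. Fix a small $\delta>0$ and an $\var>0$. For small $\omega$, every solution that is $\delta$-close to the above stable root at $\tau=a-\delta$ satisfies
$$\theta^s_{[\Phi-\var]}-\var\leq\theta\leq\theta^s_{[\Phi+\var]}+\var\qquad\text{at }\tau=b+\delta.$$
This holds uniformly in compact families of systems (\ref{tor}).
\end{theorem}

\begin{corollary}\label{cor} Consider the overdamped model $\dot\phi=I(\tau)-g(\phi)$. Let the current-phase relation $g$ be smooth and $P$-periodic, and let it attain each of the values $\max g$, $\min g$ once per period, non-degenerately. Let $(B,A)$ range over a compact set where $A>0$, $\min g<B+A\neq\max g$ and $\max g>B-A\neq\min g$. Let $S_+$, $S_-$ be the integrals of $\big|\int_0^P(I-g)^{-1}d\phi\big|^{-1}$ over the parts $\{I>\max g\}$, $\{I<\min g\}$ of the $\tau$-circle, and let $\Phi_\pm=S_\pm/\omega+\frac12$. Fix $\var>0$. If $\omega$ is small and $\operatorname{dist}(\Phi_\pm,\zz)\geq\var$, then
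$$\rho=\frac P{2\pi}\big([\Phi_+]-[\Phi_-]\big).$$
\end{corollary}

\begin{example} The corollary applies to $g=\sin\phi+\alpha\sin\frac\phi2$ with $P=4\pi$, for every $\alpha>0$. Hence the area of the set of parameters in the above compact set where $\rho$ is not an even integer tends to zero with $\omega$. This is the low-frequency disappearance of odd Shapiro steps, predicted in \cite{dhp} and used as a test for $4\pi$-periodic supercurrent, e.g., in \cite{wied}.
\end{example}

\subsection{Plan of proof}

We follow one {\it reference solution} through the positive excursion. Shortly after the excursion it is either near a sink $p_n$, or it is a canard: it drifts along a saddle $q_n$. The First Main Lemma \ref{ml1} expresses $n$ through $\Phi$. The Second Main Lemma \ref{ml2} says that canards occur only in exponentially short intervals of values of $B$.

Step 1, Subsection 2.2. We compare the solution near the fold $\tau=a$ with the Airy solution of a Riccati equation.

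Step 2, Subsection 2.3. We prove Theorem \ref{thm3} by showing that $\psi-\int\nu\,dt-\int\overline G\,d\tau$ is an adiabatic invariant up to distances of order $\omega^{2/3}$ from the folds. Each fold contributes $\frac14$, as in the Riccati case \cite{alex}. This gives Lemma \ref{ml1} for $\beta<\beta_*$.

Step 3, Subsections 2.4 and 2.5. For $\beta>\beta_*$ we study the slow passage through the separatrix loop. An energy identity keeps the solution $O(\omega)$-close to the frozen cycle on a cross-section, until the cycle disappears. Summation of the times of the successive turns then produces the term $\frac12\ln\ln\frac1\omega$.

Step 4, Subsection 2.6. As $B$ grows, a reference solution that is a canard moves forward, while the saddle moves backward. This gives Lemma \ref{ml2}.

Theorem \ref{thm1} is deduced in Subsection 2.7. In Subsection 2.8 we prove Theorem \ref{thm2}, using solutions that leave a saddle and join the cycle before the current reaches $1$.

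\section{Proofs of main results}
\subsection{Preliminaries. Reference solutions and the main lemmas}

Below $c$ and $C$ denote positive constants independent of $\omega$. The symbol $o(1)$ refers to $\omega\to0$, with all the auxiliary small and large numbers fixed, and is uniform in $(B,A)$. We cover $K$ by finitely many small closed rectangles in $\mcd$ and work in one of them. The change $(\phi,v,\tau,B)\mapsto(-\phi,-v,\tau-\pi,-B)$ preserves (\ref{sys}). It turns the {\it negative excursion,} which exists if $A-B>1$, into a positive one. So up to Subsection 2.6 we assume that $A+B>1$ and study the positive excursion.

We use two standard facts on normally hyperbolic manifolds \cite{fen,hps}.

(S1) Suppose that on a segment of the $\tau$-axis the frozen systems have a continuous family of hyperbolic sinks, or of hyperbolic attracting cycles. Let a solution start at $t=t_0$ in a given compact subset of the basin. Then its distance to the current sink or cycle is $O(\omega+e^{-c(t-t_0)})$. For sinks, the differential of the flow in $(\phi,v)$ along it is $O(e^{-c(t-t_0)})$. For cycles it is $O(e^{\var(t-t_0)})$, for every $\var>0$ and small $\omega$.

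(S2) A compact invariant manifold that is normally attracting and has zero tangential Lyapunov exponents persists under perturbation, together with its stable foliation. It is $C^r$-smooth jointly with the parameters, for any prescribed $r$.

Let $\beta<\beta_*$. By (F3), at $I=1$ the saddle-node and its separatrix form a smooth invariant circle, which is a graph over the $\phi$-circle; cf.\ \cite{ek}. Its only invariant measure sits at the saddle-node, so (S2) applies. Thus the cycles extend to a smooth family of normally attracting circles $v=V(\phi,I)$, $I\geq1-\delta_0$. Over a neighborhood of $[a,b]$, system (\ref{sys}) therefore has an attracting invariant surface
$$v=f(\phi,\tau,\omega),\qquad f(\phi,\tau,0)=V(\phi,I(\tau)),$$
which is $2\pi$-periodic in $\phi$ and depends smoothly on $(B,A)$. For $\beta>\beta_*$ the Center Manifold Theorem gives an invariant surface $v=f$ near $(\phi,\tau)=(\frac\pi2,a)$ only. In both cases
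\begin{equation}f+\beta(ff_\phi+\omega f_\tau)=I(\tau)-\sin\phi.\label{inv}\end{equation}
Give the variables $x=\phi-\frac\pi2$, $s=\tau-a$, $\omega$ the weights $1$, $2$, $3$. Since $f=f_\phi=0$ at $x=s=\omega=0$, equation (\ref{inv}) yields
\begin{equation}f=ks+\frac{x^2}2-\beta x\Big(ks+\frac{x^2}2\Big)-\beta k\omega+(\text{terms of weight}\geq4).\label{exp}\end{equation}
Moreover, for small $\omega$,
\begin{equation}\partial_Bf>0.\label{fB}\end{equation}
Indeed, $\partial_Bf=1$ at the fold by (\ref{inv}), which settles the case $\beta>\beta_*$. For $\beta<\beta_*$ the function $u=\partial_IV$ satisfies $\beta\dot u=1-(1+\beta V_\phi)u$ along the frozen orbits on the circle. The homogeneous part is the normal variational equation, which is exponentially stable. Hence the bounded solution $u$ is positive.

Fix $\tau_1<\tau_2<a$ close to $a$ and common to the whole rectangle. Fix a small $\delta>0$, and then a $\sigma>0$ small depending on $\delta$.

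\begin{definition} The {\it reference solution} starts at $\tau=\tau_1$ at the point of the surface $v=f$ with $\phi=p_0$. It is {\it captured with index $n$} if it is $\sigma$-close to $p_n$ at $\tau=b+\delta$. It is a {\it canard with index $n$} if it is $\sigma$-close to $q_n$ for all $\tau\in[b+\frac\delta4,b+\frac{3\delta}4]$. Equilibria are always taken at the current value of $I$, unless stated otherwise.
\end{definition}

\begin{lemma}[First Main Lemma]\label{ml1} Fix $\var>0$, and let $\omega$ be small. If the reference solution is captured with index $n$, then $[\Phi-\var]\leq n\leq[\Phi+\var]$. If it is a canard with index $n$, then $|\Phi-n-1|\leq\var$.
\end{lemma}

\begin{lemma}[Second Main Lemma]\label{ml2} Let $\omega$ be small. If the reference solutions for $(B,A)$ and $(B',A)$ are canards with the same index, then $|B'-B|\leq e^{-c/\omega}$.
\end{lemma}

The next proposition shows, in particular, that a reference solution which is not a canard is captured.

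\begin{proposition}\label{dich} For every segment $J'\subset(-I_R,I_R)$ and every $\sigma>0$ there is a $t_0$ such that the following holds for small $\omega$. Let $t'\geq t+t_0$. Suppose that on $[t-t_0,t']$ a solution lies in $\Sigma$ and $I\in J'$. If the solution is not $\sigma$-close to a saddle at the moment $t$, then it is $\sigma$-close to a sink at the moment $t'$.
\end{proposition}
\begin{proof} By (S1), it suffices to show that during $[t,t+t_0]$ it enters a given small neighborhood of a sink. Suppose this fails along a sequence with $t_0\to\infty$, $\omega\to0$. Shift $t$ to $0$ and pass to a limit. We get a frozen orbit with $I\in J'$ that is bounded on the whole time axis, is not a saddle, and does not tend to a sink. By (F1), (F2) and the Poincar\'e--Bendixson Theorem it is a saddle connection. This contradicts (F2).
\end{proof}

\begin{proposition}\label{lin} Let $0<c_1\leq\chi(t)\leq c_2$, $\mathcal Ky=\beta\ddot y+\dot y-\chi y$, and $t_1\geq1$.

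1) If $\mathcal Ky=h\in[0,1]$ is constant and $|y|\leq1$ on $[-t_1,t_1]$, then $y(0)\leq-h/c_2+Ce^{-ct_1}$.

2) If $\mathcal Ky=0$, $y(0)=0$ and $|y(t_1)|\leq1$, then $|\dot y(0)|\leq Ce^{-ct_1}$.
\end{proposition}
\begin{proof} 1) One has $\mathcal K(y+h/c_2)\geq0$. If $\beta c^2+c\leq c_1$, then the function $y_1=C(e^{c(t-t_1)}+e^{-c(t+t_1)})$ satisfies $\mathcal Ky_1\leq0$. For large $C$ the maximum principle gives $y+h/c_2\leq y_1$.

2) Let $\dot y(0)>0$. The Cauchy kernel of the equation with $\chi\equiv c_1$ is positive. Hence $y$ stays above the solution of that equation with the same initial data, and the latter grows exponentially.
\end{proof}

\subsection{Passage through a fold. The Airy solution and the delay}

Consider a smooth system $\dot x=f(x,s,\omega)$, $\dot s=\omega$ near the origin, where
$$f=ks+\kappa x^2+(\text{terms of weight}\geq3),\qquad k,\kappa>0.$$
Set $h=(k\kappa\omega)^{1/3}$, $X=\kappa x/h$, $Y=hs/\omega$. Then, as long as $(x,s)$ is small,
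\begin{equation}\frac{dX}{dY}=X^2+Y+hP(X,Y)+h^2O(1+X^4+Y^2),\label{ric}\end{equation}
where $P=c_1X^3+c_2XY+c_3$ comes from the terms of weight $3$. For $h=0$ there is the solution $X_0(Y)=\Ai'(-Y)/\Ai(-Y)$. It increases from $-\infty$ to $+\infty$ on $(-\infty,\Omega_0)$, since $\Ai'(z)^2-z\Ai(z)^2=\int_z^\infty\Ai^2$. Hence $X_0<-\sqrt{|Y|}$ for $Y<0$. Also $X_0\simeq-\sqrt{|Y|}$ as $Y\to-\infty$.

\begin{proposition}\label{fold} Consider a family of solutions that converges to the stable root of $f(\cdot,s,0)$ at every small fixed $s<0$, as $\omega\to0$.

1) One has $X=X_0+hX_1+o(h)$ locally uniformly on $(-\infty,\Omega_0)$, where $X_1$ depends only on $P$.

2) For every small $y_0>0$ the solution reaches $\kappa x=y_0$ when
$$\frac s\omega=\frac{\Omega_0}h-c_1\ln\frac1h+C(P,y_0)+O(y_0)+o(1).$$
\end{proposition}
\begin{proof} 1) The function $D=(X-X_0)/h$ satisfies
$$D'=(2X_0+hD)D+P+hO(1+X^4+Y^2).$$
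Take a large $Q$, and then a small $\eta>0$ with $Q\sqrt\eta\leq1$. We claim that $|D|\leq Q|Y|$ for $-\eta h^{-2}\leq Y\leq-4$. At the left end, both $hX$ and $hX_0$ equal $-\sqrt\eta+O(\eta)+o(1)$, so the bound holds there. On the curves $|D|=Q|Y|$ one has $h|D|\leq\sqrt{|Y|}$. So there $2X_0+hD\leq-\sqrt{|Y|}$, while the other terms are at most $C|Y|^{3/2}$ with $C$ independent of $Q$, $\eta$. Thus $|D|'\leq-8(Q-C)<-Q$ on these curves, which proves the claim.

By Gronwall's inequality, $D$ is locally bounded on $(-\infty,\Omega_0)$. Every limit of $D$ as $h\to0$ solves $D'=2X_0D+P(X_0,Y)$ and is $O(|Y|)$ at $-\infty$. Such a solution is unique, since the homogeneous solution $\Ai(-Y)^{-2}$ grows superexponentially.

2) For $1\leq X\leq y_0/h$ we take $X$ as the independent variable. There $0<dY/dX\leq2X^{-2}$, so $Y$ is positive and bounded, and
$$\frac{dY}{dX}=\frac1{X^2+Y}-\frac{hP}{(X^2+Y)^2}+O(h^2).$$
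Let $Y_0(X)=\Omega_0-X^{-1}+O(X^{-3})$ be the inverse function of $X_0$. The function $Z=(Y-Y_0)/h+c_1\ln X$ satisfies
$$Z'=O\big(X^{-3}(1+|Z|)\big)+O(h).$$
By 1), on each segment $[1,R]$ it converges to a function $Z_0$ depending only on $P$. By the last estimate, $Z_0(\infty)$ is finite and $Z(y_0/h)=Z_0(\infty)+O(y_0)+o(1)$. As $s/\omega=Y/h$, we get 2) with $C(P,y_0)=Z_0(\infty)-y_0^{-1}-c_1\ln y_0$.
\end{proof}

\subsection{Rotation between two folds. Proofs of Theorem \ref{thm3}, Corollary \ref{cor} and Lemma \ref{ml1} for $\beta<\beta_*$}

\begin{proof}[Proof of Theorem \ref{thm3}] One has $\psi(\theta+2\pi,\tau)=\psi(\theta,\tau)+1$, and along solutions
\begin{equation}\frac{d\psi}{d\tau}=\frac\nu\omega+G+O(\omega\,\partial_\theta\psi).\label{dpsi}\end{equation}

Step 1: the equation near $\tau=a$. Set $s=\tau-a>0$, $x=\theta-\theta_*(\tau)\in[-\pi,\pi]$, $r^2=s+x^2$. In the coordinates $(x,s)$ one has $f_0=p(s)+x^2q(x,s)$ with smooth $p=ks+O(s^2)$ and $q>0$. Let $\kappa=q(0,0)$. Then
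$$f_0\geq cr^2,\qquad f_0=ks+\kappa x^2+O(r^3),\qquad\partial_sf_0=k+O(r^2).$$
Therefore the difference
$$\int_0^x\frac{dx}{f_0}-\frac1{\sqrt{k\kappa s}}\arctan\Big(x\sqrt{\frac\kappa{ks}}\Big)$$
is $O(\int r^{-1}dx)=O(|\ln s|)$, and its $s$-derivative is $O(\int r^{-3}dx)=O(s^{-1})$. Set $\psi_0=\frac1\pi\arctan(x\sqrt{\kappa/ks})$. We obtain
$$\nu=\tfrac1\pi\sqrt{k\kappa s}\,\big(1+O(\sqrt s|\ln s|)\big),\qquad\nu'=O(s^{-1/2}),$$
$$\psi=\psi_0+O(\sqrt s|\ln s|),\qquad\partial_s\psi=\partial_s\psi_0+O(s^{-1/2}|\ln s|).$$
Now $\partial_s\psi_0=-\sin(2\pi\psi_0)/(4\pi s)$. The difference $G-\partial_s\psi$ is a bounded multiple of $\partial_\theta\psi=\nu/f_0=O(s^{-1/2})$. Hence
\begin{equation}G=-\frac{\sin2\pi\psi}{4\pi s}+O(s^{-1/2}|\ln s|),\label{G}\end{equation}
and by periodicity this holds for all $\theta$. The sine has zero mean in $\psi$. So $\overline G$ is integrable near $a$, and likewise near $b$.

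Step 2: the Airy zone. Fix a large $R$ and use the variables $X$, $Y$ of Subsection 2.2. By (S1), Proposition \ref{fold} applies to our solution. So $\psi\to\frac1\pi\arctan X_0(1)$ at $Y=1$. On $1\leq Y\leq R$, equation (\ref{dpsi}) converges to
$$\frac{d\psi}{dY}=\frac{\sqrt Y}\pi-\frac{\sin2\pi\psi}{4\pi Y}.$$
The limit solution is the continuous branch of $\frac1\pi\arctan(X_0/\sqrt Y)$. It equals $n-\frac12$ at the $n$-th zero of $\Ai(-Y)$, where $\frac23Y^{3/2}=\pi(n-\frac14)+O(\frac1n)$. By the asymptotics of the Airy function it equals $\frac2{3\pi}Y^{3/2}-\frac14+O(Y^{-3/2})$ for large $Y$. Thus the function
$$\Psi=\psi-\frac1\omega\int_a^\tau\nu\,d\tau$$
equals $-\frac14+O(R^{-3/2})+o(1)$ at $Y=R$.

Step 3: the zone $Y\geq R$, $s\leq\eta$, where $\eta$ is small. Set $F=\omega\cos(2\pi\psi)/(8\pi^2s\nu)$. Then $F=O(R^{-3/2})$, and by (\ref{dpsi}), (\ref{G}),
$$\frac d{ds}(\Psi-F)=O(s^{-1/2}|\ln s|+\omega s^{-5/2}).$$
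So the increment of $\Psi$ in this zone is $O(R^{-3/2}+\sqrt\eta|\ln\eta|)$.

Fix $\tau\in(a,b)$. On $[a+\eta,\tau]$ the frequency $\nu$ is bounded below, and one integration by parts shows that the increment of $\Psi$ is $\int\overline G\,d\tau+O(\omega)$. Letting $\omega\to0$, and then $R\to\infty$, $\eta\to0$, we get
\begin{equation}\psi(\theta(\tau),\tau)=\int_a^\tau\Big(\frac\nu\omega+\overline G\Big)d\tau-\frac14+o(1).\label{left}\end{equation}

Step 4: the second fold. We may assume that $\var$ is less than $\theta_n^u-\theta_n^s$ at $\tau=b+\delta$. Let $\widetilde\theta_n$ be a solution that at $\tau=b+\delta$ equals either $\theta^s_n+\var$ or $\theta^s_{n+1}-\var$. In backward time it is attracted to $\theta_n^u$. The change $(\theta,\tau)\mapsto(-\theta,-\tau)$ together with time reversal preserves our assumptions. So (\ref{left}) gives
$$n-\psi(\widetilde\theta_n(\tau),\tau)=\int_\tau^b\Big(\frac\nu\omega+\overline G\Big)d\tau-\frac14+o(1),$$
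uniformly in $n$ by periodicity. Hence $\psi(\theta,\tau)-\psi(\widetilde\theta_n,\tau)=\Phi-1-n+o(1)$. This is negative for $n=[\Phi+\var]$ and positive for $n=[\Phi-\var]-1$. Since $\psi$ increases in $\theta$ and solutions do not cross, the theorem follows.
\end{proof}

Suppose that $I(a)=I(b)$, and that on $(a,b)$ the functions $f_0$, $\theta_*$ depend on $\tau$ only through $I(\tau)$, while $f_1=I'(\tau)f_2(\theta,I(\tau))$. Then $\overline G\,d\tau$ is a function of $I$ times $dI$. So the geometric phase in (\ref{phi3}) vanishes. This happens in the next two proofs.

\begin{proof}[Proof of Corollary \ref{cor}] Let $\phi_-<\phi_+<\phi_-+P$ be points of minimum and maximum of $g$. While $\min g<I<\max g$, each segment $[\phi_-,\phi_+]+Pn$ is forward invariant. When $I$ is close to $\max g$ or $\min g$, this segment contains just one root of $I-g$, and this root attracts it. Apply Theorem \ref{thm3}, with $\theta=\pm2\pi\phi/P$, to each excursion that is present. It shows that the period map sends $[\phi_-,\phi_+]$ into its shift by $P([\Phi_+]-[\Phi_-])$. This determines the rotation number.
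\end{proof}

\begin{proof}[Proof of Lemma \ref{ml1} for $\beta<\beta_*$] The reference solution satisfies $\dot\phi=f(\phi,\tau,\omega)$. Conditions (i)--(iii) hold with $\theta_a=\theta_b=\frac\pi2$, by (F3), (\ref{exp}) and the equality $b=-a$. The terms of first order in $\omega$ in (\ref{inv}) give $\beta(Vf_1)_\phi+f_1=-\beta I'(\tau)\partial_IV$. For $I>1$ this equation has a unique periodic solution $f_1$, which therefore has the above form. So (\ref{phi3}) coincides with (\ref{phi1}). Here $\theta_n^s=p_n$ and $\theta_n^u=q_n$. Theorem \ref{thm3} at $\tau=b+\delta$ gives the first statement of the lemma. At $\tau=b+\frac\delta2$ it gives $[\Phi-\var]\leq n<[\Phi+\var]$ for a canard, which implies the second one.
\end{proof}

\subsection{The hysteretic case. Estimates near the separatrix loop}

In this subsection and the next one $\beta>\beta_*$. Set $\mu=I-I_R$. The eigenvalues at the saddle are $\la(I)>0$ and $-\la(I)-\frac1\beta$. We write $\la=\la(I_R)$. Where $v>0$, the kinetic energy $w=\frac12\beta v^2$ satisfies
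\begin{equation}\frac{dw}{d\phi}=I-\sin\phi-v,\qquad\frac{d\tau}{d\phi}=\frac\omega v.\label{w}\end{equation}
Set $W=\frac12\beta V^2$ and $U=\partial_IW$. For $I>I_R$ the function $U$ is periodic in $\phi$, and
\begin{equation}U_\phi=1-\frac U{\beta V},\qquad0<\beta\min_\phi V\leq U\leq\beta\max_\phi V.\label{U}\end{equation}
The bounds follow by looking at the extrema of $U$. They hold for every $\beta>0$.

For $I$ near $I_R$, let $w^u(I)$ and $w^s(I)$ be the values of $w$ at $\phi=0$ on the right unstable separatrix of $q_{-1}$ and on the left stable separatrix of $q_0$. Along a separatrix, the derivative $y$ of $w$ in $I$ at fixed $\phi$ solves $\dot y=v-y/\beta$, and $y=O(v)$ near the saddle. Integrating along the loop, we get
\begin{equation}\frac{dw^u}{dI}(I_R)=\int_{-\infty}^0e^{t/\beta}v\,dt>0,\qquad\frac{dw^s}{dI}(I_R)=-\int_0^\infty e^{t/\beta}v\,dt<0.\label{mel}\end{equation}

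\begin{proposition}\label{period} There is a $\gamma>0$ such that, as $\mu\downarrow0$,
$$T=\frac1\la\ln\frac1\mu+O(1),\qquad\frac{dT}{d\mu}=-\frac{1+O(\mu^\gamma)}{\la\mu}.$$
The integral over one period of the distance from a point moving along the cycle to the saddle is bounded.
\end{proposition}
\begin{proof} Near the saddle there are finitely smooth coordinates, depending smoothly on $I$, in which
$$\dot x_1=x_1\big(\la(I)+x_1x_2g_1\big),\qquad\dot x_2=-x_2\big(\la(I)+\beta^{-1}+x_1x_2g_2\big),\qquad g_j\in C^1.$$
To get them, one straightens the separatrices, linearizes the field on them, and multiplies each coordinate by a function of the other one; see \cite[section 2.9]{sstc}. Rescale them so that they are defined on the unit square. Consider the orbit going from $(s,1)$ to $(1,Z)$ in time $D$. The product $x_1x_2$ decays exponentially along it, so $\int x_1x_2\,dt=O(s)$. In the variables $\ln x_1$, $\ln x_2$ the field differs from a constant one by $O(x_1x_2)$, together with its first derivatives in these variables and in $I$. Hence, with $r=1+(\beta\la(I))^{-1}>1$,
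$$D=\frac{|\ln s|}{\la(I)}+O(s),\qquad s\,\partial_sD=-\frac1{\la(I)}+O(s),\qquad\partial_ID=O(|\ln s|),$$
$$Z=O(s^r),\qquad\partial_sZ=O(s^{r-1}),\qquad\partial_IZ=O(s^r|\ln s|).$$
The return map $s=g(Z,I)$ along the regular part of the loop is smooth, and so is its time. One has $g(0,I_R)=0$, and $g_0:=\partial_Ig(0,I_R)>0$ by (\ref{mel}). So the cycle corresponds to $s=g_0\mu(1+O(\mu^\gamma))$, and $ds/d\mu=g_0+O(\mu^\gamma)$. This gives both formulas. The last statement holds because $x_1$ grows and $x_2$ decays exponentially.
\end{proof}

The reference solution leaves the fold close to the separatrix of the saddle-node, by Proposition \ref{fold}. By (F2) and (S1) it then follows the cycle, as long as $\mu$ is bounded away from zero. The next estimate is uniform up to $\mu=0$ and beyond.

\begin{proposition}\label{energy} Set $d=w-W(\phi,\max(I,I_R))$ along the reference solution. For $\frac b2\leq\tau\leq b$ one has $v>0$ and $0<d\leq C\omega$. For $b\leq\tau\leq b+\delta$ one has $d\leq C\omega$ as long as $v$ stays positive.
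\end{proposition}
\begin{proof} For $\tau<b$, direct differentiation gives
$$\dot d=-v(v-V)-\omega I'U=-\frac{2v}{\beta(v+V)}\,d-\omega I'U.$$
On $[\frac b3,\frac b2]$ the functions $v$, $V$, $U$, $-I'$ lie between positive constants. So $0<d\leq C\omega$ at $\tau=\frac b2$. Afterwards $d$ stays positive, since $-I'U>0$. Thus $v>V$, and $-\frac2\beta d\leq\dot d\leq-\frac1\beta d+C\omega$ by (\ref{U}). This proves the first statement. For $\tau>b$ one has $\dot d=v(I-I_R)-v(v-V)$, which is negative when $v$ and $d$ are positive.
\end{proof}

Let $t_n$ be the first moment when the reference solution reaches $\phi=2\pi n$. We consider only those $n$ for which $\omega t_n\geq\frac b2$. Let $I_n$, $\mu_n$ be the values of $I$, $\mu$ at $t_n$, and let $T_n=t_{n+1}-t_n$.

\begin{proposition}\label{lap} Let $R$ be large and $\eta$ small. If $R\omega\leq\mu_n\leq\eta$, then $t_{n+1}$ exists and $T_n=T(I_n)+O(\omega/\mu_n)$.
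\end{proposition}
\begin{proof} Count the time from $t_n$, and set $\la_n=\la(I_n)$. Let $\xi(t)\in\rr^2$ be the difference between the solution and the frozen periodic solution with $I=I_n$ that starts at $\phi=2\pi n$. By Proposition \ref{energy}, $\xi(0)=O(\omega)$. Let $0\leq t\leq T(I_n)+1$. By Proposition \ref{period}, $e^{\la_nt}\leq C/\mu_n$. By its last statement and Gronwall's inequality, the linearized frozen flow along the cycle from time $t'$ to time $t\geq t'$ has norm at most $Ce^{\la_n(t-t')}$. Since $I-I_n=O(\omega t)$, we get
$$|\xi(t)|\leq C_1\omega e^{\la_nt}+C\int_0^te^{\la_n(t-t')}|\xi(t')|^2dt'.$$
While $|\xi|\leq2C_1\omega e^{\la_nt}$, the last term is $O(\omega^2e^{2\la_nt})=O(R^{-1})\omega e^{\la_nt}$. So for large $R$ this bound persists, and $\xi=O(\omega/\mu_n)$ on the whole segment. The cycle crosses $\phi=2\pi(n+1)$ with speed bounded below, and the proposition follows.
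\end{proof}

\begin{proposition}\label{trap} Let $R$ be large and $\omega$ small.

1) If the reference solution is a canard, then $v>0$ for $\frac b2\leq\tau\leq b+\frac\delta2$.

2) Let $\omega t_n\leq b+\delta$. Then $v>0$ from $\tau=\frac b2$ up to the moment $t_n$, and the solution is not captured with an index less than $n$. If $\omega t_n\leq b+\frac\delta2$, it is not a canard with an index less than $n$.

3) Let $\omega t_n\leq b+\delta$ and $\mu_n\leq-R\omega$. Then the solution is neither captured with an index greater than $n$, nor a canard with an index at least $n$.
\end{proposition}
\begin{proof} Set $\Pi(\phi)=-\cos\phi-I\phi$ and
\begin{equation}H_j=w+\Pi(\phi)-\Pi(q_j).\quad\text{Then}\quad\dot H_j=-v^2+\dot I\,(q_j-\phi).\label{H}\end{equation}
On $[b,b+\delta]$ one has $I>0$ and $\dot I<0$. Suppose that $v$ has a first zero at some $\tau_*\in(b,b+\delta]$. There $\dot v\leq0$, so $\phi\in[p_j,q_j]$ for some $j$, and $H_j\leq0$. Right after $\tau_*$ one has $\phi<q_j$, because $q_j$ moves to the right with positive speed. So $H_j$ becomes negative and decreases. But $H_j\geq0$ on the lines $\phi=q_{j-1}$ and $\phi=q_j$. Hence the solution stays between these lines up to $b+\delta$. Since $-H_j\leq\frac12(q_j-\phi)^2$, one has $\frac d{dt}\sqrt{-2H_j}\geq|\dot I|$. Thus
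\begin{equation}q_{j-1}<\phi<q_j,\qquad H_j\leq-\tfrac12\big(I(\tau_*)-I(\tau)\big)^2\qquad\text{for }\tau_*<\tau\leq b+\delta.\label{conf}\end{equation}
If $\tau_*\leq b+\frac\delta2$, then $H_j\leq-c\delta^2$ at $\tau=b+\frac{3\delta}4$. So the solution is not $\sigma$-close to a saddle at that moment. This proves 1). By (\ref{conf}), after $\tau_*$ the solution reaches no new line $\phi=2\pi n$, and it can be captured only with index $j$. Together with 1), this proves 2).

To prove 3), set $I^*=I_R-R\omega$. By Proposition \ref{energy} and (\ref{mel}), at the moment $t_n$ one has $w\leq w^s(I_R)+C\omega<w^s(I^*)$, if $R$ is large. Afterwards $I\leq I^*$. By comparison in (\ref{w}), while $v>0$ the solution stays below the stable separatrix of the frozen system with $I=I^*$. In particular $\phi<q_n(I^*)$. So the first zero of $v$, if there is one, has $j\leq n$. This proves the statement on capture. By 1), at $\tau=b+\frac\delta2$ a canard satisfies $\phi<q_n(I^*)\leq q_n-c\delta$. So its index is less than $n$.
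\end{proof}

\subsection{Counting the turns. Proof of Lemma \ref{ml1} for $\beta>\beta_*$}

Step 1: from the fold to the level $\mu=\eta$. For $I>I_R$ let $\psi(\phi,v,I)$ be an asymptotic phase on the basin of the cycle. This is a smooth function of all its arguments, by (S2). It increases by $1$ when $\phi$ increases by $2\pi$, and its derivative along the frozen field is $\nu(I)$. Adding a function of $I$, we make the time average of $\partial_I\psi$ over each cycle vanish. We fix such a $\psi$ once for each $\beta$. Along the reference solution
$$\dot\psi=\nu(I)+\omega I'\partial_I\psi.$$

By (\ref{exp}), Proposition \ref{fold} applies with $\kappa=\frac12$, $h^3=\frac12k\omega$ and $P=-2\beta X^3-2\beta XY-\beta$. This polynomial depends only on $\beta$. So the solution reaches $\phi=\frac\pi2+2y_0$ at a moment $t_e$ with
$$t_e-\frac a\omega=\Delta+C_1(y_0)+O(y_0)+o(1).$$
Here and below the $C_j(\dots)$ depend only on $\beta$ and on the indicated arguments. The position at $t_e$ converges to a point of the separatrix of the saddle-node, determined by $\beta$ and $y_0$. The integral of $\nu\,dt$ over $[a/\omega,t_e]$ is $\nu(1)(t_e-a/\omega)+O(\omega^{1/3})$. After $t_e$, the integral of $\omega I'\partial_I\psi\,dt$ is $o(1)$, by (S1) and the normalization of $\psi$. Thus for $t\geq t_e$, as long as $\mu\geq\frac\eta2$,
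\begin{equation}\psi=\int_{a/\omega}^t\nu\,dt-\nu(1)\Delta+C_2(y_0)+O(y_0)+o(1).\label{bulk}\end{equation}
Set
$$\Theta_n=\int_{t_n}^{b/\omega}\nu\,dt,\qquad\mathcal J_n=n+\Theta_n-\frac12\ln T(I_n).$$
Let $n_0$ be the first index with $\mu_{n_0}\leq\eta$. At $t_{n_0}$ the difference $\psi-n_0$ converges to a number depending only on $\beta$ and $\eta$. Hence
\begin{equation}\mathcal J_{n_0}=\frac S\omega-\nu(1)\Delta+C_3(y_0,\eta)+O(y_0)+o(1).\label{J0}\end{equation}

Step 2: the quantity $\mathcal J_n$ is almost conserved. Set $\mcl=\ln\frac1\omega$ and $L_n=\ln\frac1{\mu_n}$. By Propositions \ref{period} and \ref{lap}, $\mu_n-\mu_{n+1}$ lies between two constant multiples of $\omega L_n$ when $R\omega\leq\mu_n\leq\eta$. Fix $R_1$ so large that $\mu_{n+1}\geq\frac12\mu_n$ whenever $R_1\omega\mcl\leq\mu_n\leq\eta$. Let $n_1$ be the first index with $\mu_{n_1}<R_1\omega\mcl$, and let $n_0\leq n<n_1$.

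Let $\nu_n$, $\dot\nu_n$ be the values of $\nu(I)$ and of its time derivative at $t_n$. By Proposition \ref{period},
$$\frac{d\nu}{dI}=\frac{1+O(\mu^\gamma)}{\la\mu T^2}.$$
So $\dot\nu_nT_n^2=O(\omega/\mu_n)$, and on $[t_n,t_{n+1}]$ one has $\dot\nu=\dot\nu_n(1+O(\epsilon_n))$, where $\epsilon_n=\mu_n^\gamma+\omega L_n/\mu_n$. By Proposition \ref{lap}, $\nu_nT_n=1+O(\omega/(\mu_nL_n))$. Therefore
\begin{align*}\Theta_n-\Theta_{n+1}&=1+\tfrac12\dot\nu_nT_n^2\,(1+O(\epsilon_n))+O\Big(\frac\omega{\mu_nL_n}\Big),\\
\ln T(I_{n+1})-\ln T(I_n)&=-\int_{t_n}^{t_{n+1}}\frac{\dot\nu}\nu\,dt=-\dot\nu_nT_n^2\,(1+O(\epsilon_n)).\end{align*}
The main terms cancel in the increment of $\mathcal J_n$:
$$\mathcal J_{n+1}-\mathcal J_n=O\Big(\frac\omega{\mu_nL_n}+\frac{\omega^2L_n}{\mu_n^2}\Big)=(\mu_n-\mu_{n+1})\,O\Big(\frac1{\mu_nL_n^2}+\frac\omega{\mu_n^2}\Big).$$
We compare the sum with an integral over $[\frac12R_1\omega\mcl,\eta]$ and get $\mathcal J_{n_1}-\mathcal J_{n_0}=O(|\ln\eta|^{-1}+\mcl^{-1})$. With (\ref{J0}) this gives
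$$\mathcal J_{n_1}-\frac S\omega+\nu(1)\Delta=C_3(y_0,\eta)+O\big(y_0+|\ln\eta|^{-1}\big)+o(1).$$
The left-hand side does not depend on $y_0$ and $\eta$. By Cauchy's criterion, $C_3(y_0,\eta)$ has a limit $C_4$ as $y_0,\eta\to0$, and the left-hand side is $C_4+o(1)$. We define
$$C_\beta=C_4+1-\tfrac12\ln\la.$$

Step 3: the last turns. Let $m$ be the first index with $\mu_m<R\omega$. It exists by Proposition \ref{lap}. Set $y_n=\la\mu_n/(\omega\mcl|I'(b)|)$. For $n_1\leq n<m$ one has $T_n=(1+o(1))\mcl/\la$, and hence $y_{n+1}=y_n-1+o(1)$. So $m-n_1$ is bounded, and $-1-o(1)\leq y_m\leq o(1)$. By Proposition \ref{period}, $\Theta_{n_1}=y_{n_1}+o(1)$ and $\ln T(I_{n_1})=\ln(\mcl/\la)+o(1)$. Consequently $m+y_m=\mathcal J_{n_1}+\frac12\ln(\mcl/\la)+o(1)$, that is,
$$\Phi=m+1+y_m+o(1).$$

Let $\mu_m\leq-R\omega$. By Proposition \ref{trap}, the solution is not a canard, and it is captured with index $m$. Since $m-o(1)\leq\Phi\leq m+1+o(1)$, the lemma holds in this case.

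Let $|\mu_m|<R\omega$. Then $\Phi=m+1+o(1)$. Suppose that the solution reaches $\phi=2\pi(m+1)$ by the time $\tau=b+\delta$. On the way, $0<v\leq(V(\phi,I_R)^2+C\omega)^{1/2}$, by Propositions \ref{energy}, \ref{trap} and (\ref{U}). The integral of $1/V(\phi,I_R)$ diverges at the saddle. So $T_m\to\infty$, and hence $\mu_{m+1}\leq-R\omega$. Thus, whether or not it reaches this line, Proposition \ref{trap} shows that the solution can be captured only with index $m$ or $m+1$, and can be a canard only with index $m$. Lemma \ref{ml1} is proved. \qed

\subsection{Canard windows. Proof of Lemma \ref{ml2}}

Let $B<B'$. By Lemma \ref{ml1}, the two values of $\Phi$ differ by $o(1)$. One has $\omega\Phi=S+o(1)$, and $\partial_BS>0$ by (\ref{dS}). Hence $B'-B=o(1)$. Let $b$ correspond to $B$, and set $\tau'=b+\frac\delta2$. We show below that the reference solutions satisfy
\begin{equation}\phi_{B'}\geq\phi_B\qquad\text{at }\tau=\tau'.\label{order}\end{equation}
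This implies the lemma. Indeed, for $|\tau-\tau'|\leq\frac\delta8$ both solutions are close to the same saddle, where $\cos\phi\leq-c$. So $y=\phi_{B'}-\phi_B$ satisfies an equation $\mathcal Ky=B'-B$ as in Proposition \ref{lin}. Hence $0\leq y\leq-c(B'-B)+Ce^{-c/\omega}$ at $\tau'$.

For $\beta<\beta_*$, inequality (\ref{order}) follows from (\ref{fB}), since the initial value $p_0$ increases with $B$.

Let $\beta>\beta_*$. For a reference solution set $\xi=\partial_B\phi$. By (\ref{fB}), $\xi>0$ up to the moment $t_e$ of Subsection 2.5, where $y_0$ is now fixed. From $t_e$ until $\tau=\frac{2b}3$ one has $v\geq c$. There we set
$$z=\frac{\omega\xi}v,\qquad\zeta=\beta(v\dot\xi-\dot v\xi).$$
These are the derivatives of $-\tau$ and of $w$ in $B$ at fixed $\phi$. From $\beta\ddot\xi+\dot\xi+\xi\cos\phi=1$ and $\beta\ddot v+\dot v+v\cos\phi=\omega I'$ we get
$$\dot z=\frac{\omega\zeta}{\beta v^2},\qquad\dot\zeta=v(1-I'z)-\frac\zeta\beta.$$
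At $t_e$ one has $z=z_e>0$ and $\zeta=\beta v(\partial_Bf-z_ef_\tau)=O(1+z_e)$. By Gronwall's inequality in the slow time, $z$ and $\zeta$ remain $O(1+z_e)$.

Set $\epsilon(t)=\omega+e^{-c(t-t_e)}$, with $c$ small. By (\ref{U}) and (S1), $\dot U=v-U/\beta+O(\epsilon)$ along the solution. Comparing this with the equation for $\zeta$, we obtain
$$\zeta=(1-I'z)U+(1+z_e)O(\epsilon),\qquad\frac{dz}{d\tau}=\frac U{\beta v^2}(1-I'z)+(1+z_e)O(\epsilon).$$
The coefficient $U/(\beta v^2)$ lies between positive constants, and $\int\epsilon\,d\tau=O(\omega)$. Variation of constants gives $z\geq c(1+z_e)$ for $\frac b3\leq\tau\leq\frac{2b}3$. There $I'<0$, so $\zeta>0$ as well.

Let $\phi_*$ be the value of $\phi_B$ at $\tau=\frac b2$. By (\ref{bulk}), all the reference solutions with parameters in $[B,B']$ cross $\phi=\phi_*$ at $\tau=\frac b2+o(1)$. Since $z,\zeta>0$, one has
\begin{equation}w_{B'}\geq w_B,\qquad\tau_{B'}\leq\tau_B\label{coop}\end{equation}
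at $\phi=\phi_*$. For $0<\tau<\pi$, system (\ref{w}) is cooperative in the variables $(w,-\tau)$: the derivative of each of them increases with the other one. Its right-hand side is non-decreasing in $B$. By Proposition \ref{trap}, 1), both canards have $v>0$ up to $\tau'$. By Kamke's comparison theorem, (\ref{coop}) persists up to the value of $\phi$ that $\phi_B$ takes at $\tau'$. So $\phi_{B'}$ reaches this value no later than at $\tau'$, and (\ref{order}) follows. \qed

\subsection{The parquet. Proof of Theorem \ref{thm1}}

Fix a segment $J'\subset(-I_R,I_R)$ with $J\subset\operatorname{Int}J'$. For each excursion that is present we choose $\tau_1$ so close to the fold that $I\notin J'$ from $\tau_1$ to the end of the excursion.

We first choose $\delta$. By (S1), near a sink the flow from $\tau_2$ to $a-\delta$ contracts distances by a factor $Ce^{-c_1/\omega}$. Here $c_1>0$ does not depend on $\delta$, because this much contraction is already gained on the first half of $[\tau_2,a]$. On $[a+\delta,b-\delta]$ all the solutions in $\Sigma$ follow the cycle, since it attracts all orbits for $I>1$. We use (S1) on this segment and Gronwall's inequality in the $\delta$-neighborhoods of $a$ and $b$. It follows that the flow from $a-\delta$ to $b+\delta$ has Lipschitz constant at most $e^{C_0\delta/\omega}$ on $\Sigma$ for small $\omega$, with $C_0$ independent of $\delta$. We take $C_0\delta<c_1$ and obtain the following property.

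\smallskip
($*$) The flow from $\tau_2$ to $b+\delta$ contracts the $\sigma$-neighborhood of $p_j$ by a factor $e^{-c/\omega}$. The image contains the position of the reference solution, shifted by $2\pi j$.
\smallskip

Let $\mce_\omega$ be the set of parameters for which the reference solution of some excursion is a canard. Its index can take $O(1/\omega)$ values. So Statement 1) follows from Lemmas \ref{ml1}, \ref{ml2} and Fubini's Theorem.

Let $(B,A)\notin\mce_\omega$. Then the reference solutions are captured with some indices $N_\pm$, which satisfy the required inequalities by Lemma \ref{ml1}. For an absent excursion we set $N_\pm=0$. Between the excursions, a solution close to a sink drifts along it, by (S1). Together with ($*$), this shows that the period map is a contraction of a small disk around $p_0$ into its shift by $2\pi(N_+-N_-)$. This proves Statement 2). The periodic solution attracts every solution that is $\sigma$-close to a sink at one of the moments $\tau_2$, or at a moment when $I\in J'$.

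Let $I(\tau_0)\in J$. Then $I\in J'$ on $[\tau_0,\tau_0+2\delta_1]$, for some fixed $\delta_1>0$. By Proposition \ref{dich}, a solution that is not attracted stays $\sigma$-close to one saddle for $\tau\in[\tau_0+\omega t_0,\tau_0+\delta_1]$. Take two such solutions with the same value of $\phi$ at $\tau_0+\omega t_0$. By Proposition \ref{lin}, 2), their velocities at that moment differ by at most $e^{-c/\omega}$. So at that moment the exceptional solutions occupy an exponentially small area of the annulus. Going back by the time $t_0$ multiplies areas by $e^{t_0/\beta}$. This proves Statement 3).

Let $\beta<\beta_*$. Consider a solution in $\Sigma$ that is not attracted to the periodic one. By Proposition \ref{dich}, it stays $\sigma$-close to one saddle from the moment $b+\delta$ of each excursion to the moment $\tau_1$ of the next one. If there are no excursions, it stays there forever, and $\rho=0=r$. Suppose it is near $q_j$ at the moment $\tau_1$ of a positive excursion. By (S2), it is exponentially attracted to a solution on the surface $v=f$ that is $O(\sigma)$-close to $q_j$ at $\tau_1$. The latter solution lies between the shifts of the reference solution by $2\pi j$ and $2\pi(j+1)$, and it stays between them. At $b+\delta$ these shifts are close to $p_{j+N_+}$ and $p_{j+N_++1}$. So the next saddle visited by our solution is $q_{j+N_+}$. In the same way a negative excursion decreases the index by $N_-$. Hence $\rho=N_+-N_-$. Theorem \ref{thm1} is proved. \qed

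\subsection{The rotation set in the hysteretic case. Proof of Theorem \ref{thm2}}

Choose $\tau_0\in(0,\pi)$ with $|I(\tau_0)|<I_R$. By the {\it gain} of a solution on a segment of the $\tau$-axis we mean the increment of $\omega\phi/2\pi$.

\begin{proposition}\label{gain} Let $\beta>\beta_*$ and $(B,A)\in\mcd$.

1) The gain on $[-\tau_0,\tau_0]$ of each solution in $\Sigma$ lies in $[S-o(1),\widehat S+o(1)]$.

2) There is an $l>0$ with the following property. Every path of initial conditions in $\Sigma$ at $\tau=-\tau_0$ whose $\phi$-projection has length at least $l$ contains a point with gain $S+o(1)$ and a point with gain $\widehat S+o(1)$. The $o(1)$ are uniform in the path.
\end{proposition}
\begin{proof} 1) The $\eta$-neighborhoods of the moments when $I\in\{I_R,1\}$ contribute $O(\eta)$ to the gain. Elsewhere, the ergodic measures of the frozen system are carried by the equilibria and the cycle. Hence the mean of $v$ over any sufficiently long time interval is $\eta$-close to $[0,2\pi\nu(I)]$, uniformly in the initial condition. For intervals of a fixed large length and small $\omega$ the same holds for (\ref{sys}). If $A+B>1$, then on $[a+\eta,b-\eta]$ every solution follows the cycle. We sum over the intervals and let $\eta\to0$.

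2) Take $t_0$ from Proposition \ref{dich}, and $l$ large compared to $Mt_0$. At the time $t_0$ after the start, the path has two distant points with $\phi\in2\pi\zz$. They are far from the saddles. After a further time $t_0$ they are close to sinks $p_i$, $p_j$ with $j\geq i+2$. They follow these sinks until $a-\eta$, or until $\tau_0$ if $A+B<1$. By the proof of 1), their gain is $S+o(1)$. If $A+B\leq I_R$, then $\widehat S=S=0$, and we are done.

Otherwise consider the moment $\tau<0$ when $I=I_R+\eta$, and fix a small $\sigma>0$. At this moment the path joins neighborhoods of $p_i$ and $p_j$. So it has a point with $\phi=q_i+\sigma$. Every limit of such points on the cylinder, as $\omega\to0$, lies on a frozen orbit that is bounded on the whole time axis and is not an equilibrium. This orbit is the cycle or an unstable separatrix. By (\ref{H}), the left separatrix of $q_n$ stays in $\{H_n<0,\ q_{n-1}<\phi<q_n\}$. Since $I>0$, this set misses the line $\phi=q_{n-1}+\sigma$ for small $\sigma$. So by (F2) the limit points lie in a compact subset of the basin of the cycle. By (S1), the solution follows the cycle until $I$ returns to $I_R+\eta$. We let $\eta\to0$.
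\end{proof}

By symmetry we may assume that $A+B>1$. Then $S_+<\widehat S_+$, since $I_R<1$. So $\Lambda$ has positive length. On the second part $[\tau_0,2\pi-\tau_0]$ of the period, Proposition \ref{gain} holds with the extreme gains $-S_-$ and $-\widehat S_-$. Thus every gain over a period is $o(1)$-close to $\Lambda$, and so is every limit point of $\phi(t)/t$. It remains to prove Statements 2) and 3).

We use the method of stretching along paths \cite{pz}. Let $\mathcal P$ be the period map of $\Sigma\subset\rr^2$ starting at $\tau=-\tau_0$. Take $l$ suitable for both parts of the period, and set
$$Q_n=[2\pi n,2\pi n+l]\times[-M,M].$$
A {\it crossing} of $Q_n$ is a path in $Q_n$ that joins its vertical sides. Fix a segment $\Lambda''\subset\operatorname{Int}\Lambda$ with $\Lambda'\subset\operatorname{Int}\Lambda''$.

Take a crossing of $Q_0$ and a number $g\in(S_+,\widehat S_+)$. By Proposition \ref{gain}, 2), it has a subpath whose gains on $[-\tau_0,\tau_0]$ are all $g+o(1)$ and whose image at $\tau_0$ has $\phi$-projection of length $l$. We apply the proposition to this image. We get points whose gains over the whole period are $g-S_-+o(1)$ and $g-\widehat S_-+o(1)$. Taking $g$ close to either end of its interval, we conclude that for small $\omega$ the following holds.

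\smallskip
($**$) If $n\in\zz$ and $\omega n\in\Lambda''$, then every crossing of $Q_0$ has a subpath that $\mathcal P$ maps onto a crossing of $Q_n$.
\smallskip

Let $n_1,n_2,\dots$ be any sequence of such integers. Taking nested subpaths, we find a point of $Q_0$ whose $j$-th image lies in $Q_{n_1+\dots+n_j}$ for every $j$. With $n_j\in\{[\rho],[\rho]+1\}$ we realize each rotation number $\rho$ with $\omega\rho\in\Lambda'$.

Let $\rho=p/q$, and set $(F_1,F_2)=\mathcal P^q-(2\pi p,0)$. By ($**$), the function $F_1-\phi$ has a zero on every crossing of $Q_0$. Hence its zero set in $Q_0$ contains a continuum joining the horizontal sides. Since $|F_2|\leq M$, the function $F_2-v$ vanishes somewhere on this continuum. This gives the periodic solution and proves Statement 2).

Finally, allow only those $n_j$ that are divisible by a fixed integer greater than $1+l/\pi$. At least $c/\omega$ choices remain at each step. For two different sequences of length $j$, the difference of the phases $\phi$ of the corresponding solutions changes by more than $2\pi$ during $j$ periods. So at some moment it equals $\pi$ modulo $2\pi$. Thus the flow has $(c/\omega)^j$ orbits that are $1$-separated during $j$ periods, and the entropy of $\mathcal P$ is at least $\ln(c/\omega)$. Theorem \ref{thm2} is proved. \qed

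\end{document}
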